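\documentclass{article}

\usepackage{mathrsfs}
\usepackage{amsmath, amsthm, amssymb}

\renewcommand{\P}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\varepsilon}
\newcommand{\poly}{\mathbf p}
\newcommand{\Hilb}{\mathscr H}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\Large \bf A short proof of Sherman's infinitesimal extension of
Galligo's theorem
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{4in}
\centerline{\bf Abstract}

\small
A weight vector moves an ideal along a path on the Hilbert scheme that
ends at an initial ideal. For generic coordinates and weights, Galligo
showed that the endpoint is Borel-fixed, and Sherman showed that the
direction of arrival is Borel-fixed too. We obtain both statements from
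one short argument in the linear span of the orbit of the Pl\"ucker
vector. It uses no combinatorics of Borel-fixed ideals or of their
deformations, and it is valid in every characteristic.
\end{minipage}
\end{center}


\section{Introduction}

This note gives a short proof of a theorem of Sherman
\cite[Theorem 8.3]{sherman}. Put a homogeneous ideal in generic
coordinates and degenerate it to an initial ideal by a sufficiently
general one-parameter group of diagonal matrices. By Galligo's theorem
\cite{galligo}, extended to all characteristics by Bayer and Stillman
\cite{bayer/stillman}, the limit is a point of the Hilbert scheme fixed
by the Borel group of upper-triangular matrices. That group therefore
acts on the tangent space at the limit. Answering a question of Bayer,
Sherman proved in characteristic zero that the tangent vector of the
degeneration is an eigenvector for this action.

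Sherman's is the only earlier proof we know. It describes the torus
eigenvectors in the tangent space and gives each a combinatorial type.
It then shows, using filters in a poset of monomials and a computation
with binomial coefficients, that a vector whose type is preserved by the
Borel group is a Borel eigenvector. A lemma on supports in an exterior
power shows that the type is preserved, and Galligo's theorem is taken
as known. (See Lemmas 6.1, 7.1 and 8.2 of \cite{sherman}.) We need none
of these steps. In their place we observe that the linear span of the
orbit of the Pl\"ucker vector contains only one line above its second
highest weight.

The setting of our proof is borrowed. The use of the highest term in an
exterior power is the standard approach to Galligo's theorem
\cite[Section 15.9]{eisenbud}, which Hyeon and Park \cite{hyeon/park}
have recast in terms of Schubert cells. We follow Sherman in reading the
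tangent vector from the terms of second highest weight; in the study of
orbit closures these terms are called the tangent of approach
\cite{adsul}. Our key step is the familiar argument that produces a
highest weight vector in a representation
\cite[Section 31]{humphreys}, carried one weight further down.

Section \ref{sec: Hilbert} recalls the embedding of the Hilbert scheme
and the meaning of the tangent vector to a path. Section
\ref{sec: states} records three facts of linear algebra, and section
\ref{sec: main} contains the theorem and its proof.


\section{The Hilbert scheme and its tangent vectors}
\label{sec: Hilbert}

Let $K$ be an algebraically closed field of any characteristic, let
$S = K[x_0,\ldots,x_n]$, and let $S_m$ be the space of forms of degree
$m$. A matrix $g \in \GL_{n+1} = \GL(n+1,K)$ acts on $S$ by
$g x_j = \sum_i g_{ij} x_i$.

Let $\Hilb$ be the Hilbert scheme of subschemes $Z \subseteq \P^n$ with
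Hilbert polynomial $\poly$. We leave aside $Z = \emptyset$ and
$Z = \P^n$, for which $\Hilb$ is a point and there is nothing to prove.
Let $m$ be the Gotzmann number of $\poly$, and put
\[
   r = \dim S_m - \poly(m), \qquad W = \wedge^r S_m .
\]
The forms of degree $m$ in the saturated ideal of $Z$ have a basis
$f_1,\ldots,f_r$, and $Z \mapsto [f_1\wedge\cdots\wedge f_r]$ is a
$\GL_{n+1}$-equivariant closed embedding of $\Hilb$ in the projective
space $\P(W)$ of lines in $W$. This is the usual construction of $\Hilb$
\cite{gotzmann, haiman/sturmfels}, and it is the only result we quote.

A nonconstant path $\gamma : \mathbf A^1 \to \Hilb$ has an expansion
$\gamma(t) = \gamma(0) + t^d \tau + O(t^{d+1})$ in affine coordinates,
with $d \geq 1$ and $\tau \neq 0$. As in \cite{sherman}, its
\emph{tangent vector} at $t=0$ means $\tau$. Substituting the expansion
in the equations of $\Hilb$ and taking coefficients of $t^d$ shows that
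$\tau$ lies in the subspace $T_{\gamma(0)}\Hilb$ of
$T_{\gamma(0)}\P(W)$. Since the embedding is equivariant, we may compute
the action of the stabilizer of $\gamma(0)$ in the larger space.

Recall that $T_{[v]}\P(W) = \Hom(Kv, W/Kv)$, on which a matrix $h$
fixing $[v]$ acts by $\tau \mapsto h\tau h^{-1}$. If $v$ and $v'$ are
linearly independent, the path $[v + t^d v' + O(t^{d+1})]$ has tangent
vector $v \mapsto v' + Kv$.


\section{States and their weights}\label{sec: states}

Fix $w \in \Z^{n+1}$ with $w_0 > w_1 > \cdots > w_n$, as in
\cite{sherman}, and let $\lambda(t)$ be the diagonal matrix with entries
$t^{-w_0},\ldots,t^{-w_n}$. The \emph{weight} of a monomial $\x^A$ is
$w\cdot A$. We say $w$ \emph{distinguishes monomials in degree $e$} if
no two monomials of degree $e$ have the same weight. Multiplying by a
power of $x_0$ shows that it then does so in all lower degrees.

A \emph{state} is a wedge $\x^{A_1}\wedge\cdots\wedge\x^{A_r}$ of
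distinct monomials of degree $m$. Taken up to sign, the states form a
basis of $W$. The \emph{exponent} of this state is
$C = A_1+\cdots+A_r$, and its \emph{weight} is $w\cdot C$. Thus
$\lambda(t)$ multiplies a state of weight $N$ by $t^{-N}$. Grouping the
terms of an element of $W$ by weight writes it as a sum of
\emph{components}. We denote by $W_{>N}$ the span of the states of
weight greater than $N$.

The following facts are standard; the first two are also noted in
\cite{sherman}.

\begin{lemma}\label{lemma: weights}
Suppose $w$ distinguishes monomials in degree $m$.
\begin{itemize}
\item[(i)] The highest component of a nonzero wedge
$f_1\wedge\cdots\wedge f_r \in W$ is a multiple of a single state.
\item[(ii)] If $h \in \GL_{n+1}$ is upper triangular with diagonal
$\delta = (\delta_0,\ldots,\delta_n)$, and $s$ is a state of exponent
$C$, then $hs - \delta^C s \in W_{>w\cdot C}$.
\item[(iii)] A subspace of $W$ stable under every $\lambda(t)$ contains
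the components of each of its elements.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Gaussian elimination we may assume the $f_i$ have distinct
monomials of highest weight. The wedge of these monomials outweighs
every other term in the expansion.

(ii) Each $hx_j$ is $\delta_j x_j$ plus a combination of variables of
greater weight. Substitute in $s$ and expand.

(iii) Choose $t$ so that the powers $t^{-N}$ are distinct for the
finitely many weights $N$ of $W$. The components are then the
projections to the eigenspaces of $\lambda(t)$, and these projections
are polynomials in the operator $\lambda(t)$.
\end{proof}


\section{The infinitesimal Galligo theorem}\label{sec: main}

We use Sherman's notion of generic coordinates. For $f \in W$, the
coefficient of a given state in $gf$ is a polynomial in the entries of
$g$. Let $U(f) \subseteq \GL_{n+1}$ be the dense open set on which each
of these polynomials is nonzero, apart from those that vanish
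identically. So if $g \in U(f)$, every state occurring in some translate
of $f$ already occurs in $gf$.

Here is the idea. The limit of the path and its direction are given by
the two highest components of $gf$. An upper-triangular matrix rescales
each of them and adds an error of greater weight. The error stays in the
span of the orbit of $f$, where there is nothing above the first
component, and nothing above the second except multiples of the first.

\begin{theorem}[Sherman]\label{thm: main}
Let $Z$ be a point of $\Hilb$, and let $I$ be its saturated ideal
truncated at the Gotzmann number $m$. Let $f_1,\ldots,f_r$ be a basis of
$I_m$ and put $f = f_1\wedge\cdots\wedge f_r$. Suppose that
$w_0 > \cdots > w_n$ and that $w$ distinguishes monomials in degree
$rm$. Then for every $g \in U(f)$ the path $\lambda(t)gI$ on $\Hilb$
tends to a Borel-fixed point as $t \to 0$, and its tangent vector at
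that point is an eigenvector for the Borel group.
\end{theorem}

\begin{proof}
Write $gf = v_0 + v_1 + \cdots + v_k$ as a sum of nonzero components, of
weights $N_0 > N_1 > \cdots > N_k$. By the hypothesis on $w$, the states
occurring in $v_i$ have a common exponent $C_i$. By lemma
\ref{lemma: weights}(i), only one state occurs in $v_0$.

Let $M \subseteq W$ be the linear span of the orbit $\GL_{n+1} f$. It is
stable under $\GL_{n+1}$, so it contains every $v_i$ by lemma
\ref{lemma: weights}(iii). Since $g \in U(f)$, each element of $M$ is a
combination of states occurring in $gf$. In particular $k \geq 1$:
otherwise $M$ would be a line, so $Z$ would be $\GL_{n+1}$-invariant,
hence empty or all of $\P^n$. No state of $gf$ has weight above $N_0$,
and only that of $v_0$ has weight above $N_1$, so
\begin{equation}\label{eqn: top}
   M \cap W_{>N_0} = 0, \qquad M \cap W_{>N_1} = Kv_0 .
\end{equation}

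Let $h \in \GL_{n+1}$ be upper triangular with diagonal $\delta$. The
vector $hv_i - \delta^{C_i}v_i$ lies in $M$, and by lemma
\ref{lemma: weights}(ii) it lies in $W_{>N_i}$. Hence (\ref{eqn: top})
gives
\begin{equation}\label{eqn: action}
   hv_0 = \delta^{C_0} v_0, \qquad hv_1 \in \delta^{C_1} v_1 + Kv_0 .
\end{equation}

With $d = N_0 - N_1$, the path is
\[
   [\lambda(t) gf] = [\,v_0 + t^d v_1 + O(t^{d+1})\,].
\]
Its limit is $[v_0]$ and its tangent vector is
$\tau : v_0 \mapsto v_1 + Kv_0$. By (\ref{eqn: action}), $h$ fixes
$[v_0]$ and multiplies $\tau$ by $\delta^{C_1 - C_0}$.
\end{proof}

We end with two comments on the weight vector, neither of which is
needed for the theorem. First, the degree $rm$ can be replaced by $2m$.
Apart from lemma \ref{lemma: weights}, the proof needs only that the
states of $v_1$ share an exponent. To check this, choose a basis of
$gI_m$ in which the leading monomial of each element occurs in no other,
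and expand its wedge. The products with exactly one non-leading factor
give distinct states that arise in no other way, so they all occur in
$gf$. Any product with more non-leading factors weighs strictly less
than one of these. Each state of $v_1$ therefore comes from that of
$v_0$ by exchanging one monomial $\x^A$ for another $\x^B$, and has
exponent $C_0 + B - A$. For two such states, $\x^{B+A'}$ and
$\x^{B'+A}$ have degree $2m$ and equal weight, whence $B - A = B' - A'$.

Second, some restriction on ties is necessary. Two points in the plane,
in general coordinates, have ideal
$(x_0 + ax_1 + bx_2,\ x_1^2 + cx_1x_2 + ex_2^2)$ with $ac \neq 0$. Put
$\alpha = w_0 - w_1$ and $\beta = w_1 - w_2$. Then $\lambda(t)$ replaces
$(a,b,c,e)$ by
$(t^{\alpha}a,\, t^{\alpha+\beta}b,\, t^{\beta}c,\, t^{2\beta}e)$.
Written as a deformation over $K[\e]/(\e^2)$, the tangent vector is
\[
   (x_0 + \e a x_1,\ x_1^2) \ \text{ if } \alpha < \beta, \qquad
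   (x_0,\ x_1^2 + \e c x_1x_2) \ \text{ if } \beta < \alpha .
\]
These are Borel eigenvectors with the different characters
$\delta_1/\delta_0$ and $\delta_2/\delta_1$. If $\alpha = \beta$ the
tangent vector is their sum, which is not an eigenvector.


\end{document}
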